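\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\KH}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Rv}{\mathsf{R}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\num}[1]{\underline{#1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\coz}{coz}
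\DeclareMathOperator{\red}{red}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finite axiomatisability above dimension zero:\\
A finite basis theorem for infinitary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marra and Reggio axiomatised the opposite of the category of compact Hausdorff
spaces by finitely many equations, using one operation of countably infinite
arity. Similar results have since been obtained for other categories, one at a
time. We determine \emph{all} categories that admit such an axiomatisation. They
are exactly the categories that are monadic over sets and are described by a
countable limit sketch. We also prove a counterpart of Higman's embedding theorem
in which embedding is replaced by equivalence of categories: the computably
presented varieties are, up to equivalence, those defined by five fixed equations
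and one finitary equation in one variable. The first theorem applies to
Stone-type dualities induced by a compact metrisable relational structure, and to
rings of unbounded continuous functions. The second applies to the variety
generated by any finite algebra.

\medskip\noindent\emph{Keywords:} Algebraic theories, Stone duality, Infinitary
varieties, Finite basis problem, J\'onsson-Tarski algebras, Rings of continuous
functions, Axiomatisability.

\noindent\emph{2010 MSC:} Primary: 03C05. Secondary: 08A65, 08B05, 18C10, 18C30,
54C30.
\end{abstract}

\section{Introduction.}
Take a set $B$, and let $A:=B^{\N}$ be the set of its sequences. For $a\in A$,
write $ah$ for the subsequence at the even places and $at$ for the subsequence at
the odd places. The subsequences $ah, ath, at^2h,\ldots$ partition $a$, so that
\begin{equation}\label{e:rows}
A\longrightarrow A^{\N},\qquad a\longmapsto (at^nh)_{n\in\N}
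\end{equation}
is a bijection. Sets with two operations $h,t$ for which \eqref{e:rows} is
bijective are the countable analogue of the algebras of J\'onsson and Tarski
\cite{JT}. They form a variety, provided one admits an operation of countably
infinite arity in the sense of S{\l}omi\'nski \cite{Slo} and Linton \cite{Lin}.
We shall see that \eqref{e:rows} is the only infinitary ingredient needed to
axiomatise any computably presented variety.

\smallskip
Infinitary operations enter duality theory as soon as one leaves dimension zero.
Let $\KH$ be the category of compact Hausdorff spaces. Duskin \cite{Dus} proved
that $\KH^{\rm op}$ is monadic over $\Set$, and Isbell \cite{Isb82} showed that
its theory is generated by finitary operations and the series $\sum 2^{-n}x_n$.
No finitary description is possible. This was shown for varieties, and for wider
classes, by Banaschewski \cite{Ban} and Rosick\'y \cite{Ros}, and for all
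first-order theories by Lieberman, Rosick\'y and Vasey \cite{LRV}. Nevertheless,
Marra and Reggio \cite{MR} proved that $\KH^{\rm op}$ is equivalent to a variety
defined by \emph{finitely many} equations, that of \emph{$\delta$-algebras}.

Further results of this kind have followed. Abbadini proved that the dual of
compact ordered spaces is a variety \cite{Abb19}, and found a finite
axiomatisation for it \cite{Abb21}. Abbadini, Marra and Spada \cite{AMS} did the
same for metrically complete lattice-ordered groups. Abbadini and Hofmann
\cite{AH} proved that the dual of separated metric compact Hausdorff spaces is a
variety. The finite axiomatisations among these results each rest on a structure
theory made for the category at hand. They leave open the general question:
\emph{which categories are finitely axiomatisable varieties?}

\smallskip
We give a complete answer for operations of countable arity. Theorem
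\ref{t:main} states:
\begin{quote}\emph{A category is equivalent to a variety defined by finitely many
operations and equations if, and only if, it is monadic over $\Set$ and is the
category of models of a countable limit sketch.}
\end{quote}
Thus, for a category with a countable description by limits, monadicity already
implies finite axiomatisability.

An equation between infinite terms may encode a non-computable sequence, so one
should also ask which categories have an axiomatisation that can actually be
written down. Theorem \ref{t:effective} states:
\begin{quote}\emph{A category is equivalent to a computably presented variety if,
and only if, it is equivalent to the category of those actions of a finitely
presented monoid for which \eqref{e:rows} is bijective, possibly with one element
of the monoid required to act as a constant.}
\end{quote}
In that case five fixed equations and one finitary equation suffice. This covers
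$\KH^{\rm op}$. It also covers the classical varieties that have \emph{no} finite
basis, such as Lyndon's \cite{Lyn} and that of representable relation algebras
\cite{Mon}.

\begin{remark}\label{r:credit}
Several classical theorems turn a computable axiomatisation into a finite one.
Higman \cite{Hig} passes to a larger group, Kleene and Craig-Vaught \cite{CV} add
predicates, and Bergstra and Tucker \cite{BT} add hidden functions. Here the
category of models must stay the same, so every auxiliary operation has to be
uniquely determined by the axioms. We achieve this by combining a countable
version of the matrix power construction (see \cite{McK} for its r\^{o}le in
finitary algebra) with Minsky's coding of register machines \cite{Min}. Lemma
\ref{l:generator} adapts Kaplansky's argument on projective modules \cite{Kap}.
\end{remark}

\begin{remark}\label{r:price}
The equivalences we construct replace the underlying set $B$ of an algebra by
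$B^{\N}$. This change cannot be avoided in general (Remark \ref{r:carrier}),
though it can for rings of continuous functions and for expansions of
$\delta$-algebras (Proposition \ref{p:carrier}). Our axioms come from a uniform
procedure, and do not have the direct analytic meaning of those in \cite{MR}.
\end{remark}

Section \ref{s:pre} collects the background. In Section \ref{s:JT} we axiomatise
the bijectivity of \eqref{e:rows}, and in Section \ref{s:spec} we describe
computable functions by finitely many monoid relations. Section \ref{s:finite}
uses both to convert countable presentations into finite ones. Section
\ref{s:countable} supplies countable presentations from sketches, from metrics,
and for rings of unbounded continuous functions. The main theorems and their
consequences are in Section \ref{s:main}.

\section{Infinitary varieties: preliminaries and background.}\label{s:pre}
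\begin{notation}
We set $\N:=\{0,1,\ldots\}$, and ``countable'' includes ``finite''. We abbreviate
$x_0,x_1,\ldots$ to $\vec x$. Unary operations belonging to a monoid are written
on the right, so that $xuv=(xu)v$.
\end{notation}

\subsection{Presentations.}
All operations in this paper have countable arity. A \emph{term} is a
well-founded tree built from operation symbols and variables. It has \emph{finite
depth} if the lengths of its branches are bounded. A \emph{variety} is the
category of all algebras satisfying a set of equations. The empty algebra is
allowed when there are no constants.

Two varieties are \emph{term equivalent} if they are isomorphic by a functor that
commutes with the underlying-set functors. A variety is \emph{countably
presented} if it is term equivalent to one defined by countably many operations
and equations. It is \emph{finitely based} if it is defined by finitely many of
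both.

\begin{definition}
A presentation is \emph{computable} if its operation symbols are numbered by an
initial segment of $\N$, with computable arities, and there is a list of terms
$\tau_0,\tau_1,\ldots$, closed under subterms, with the following properties.
\begin{enumerate}
\item From $k$ one can compute whether $\tau_k$ is a variable, and which one. If
it is not, one can compute its principal symbol and, given $n$, an index of its
$n^{\rm th}$ immediate subterm.
\item The axioms are the equations $\tau_k=\tau_l$, for $(k,l)$ in a recursively
enumerable set.
\end{enumerate}
\end{definition}
For a finite finitary signature this means that the set of axioms is recursively
enumerable. The presentation of $\delta$-algebras in \cite{MR} is computable.

\subsection{Fragments.}
A \emph{fragment} of a variety $\V$ is a variety $\V_0$ defined by countably many
of the operation symbols of $\V$, and by countably many equations in those
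symbols that hold in $\V$. Forgetting the other operations gives a functor
$\red\colon\V\to\V_0$. Any countably many fragments can be merged into one. A
\emph{quasi-equation} is an implication from countably many equations to an
equation.

\begin{lemma}\label{l:compact}
Any countable set of quasi-equations that hold in $\V$ holds in some fragment of
$\V$.
\end{lemma}
\begin{proof}
It is enough to treat one quasi-equation. On the algebra of terms in its
variables, consider the congruence generated by its premises and by all instances
of the axioms of $\V$. The quotient lies in $\V$ and satisfies the premises, so
the conclusion belongs to the congruence. The congruence is generated by rules
with countably many premises. Hence the conclusion has a countable well-founded
derivation, which involves countably many symbols and axioms.
\end{proof}

\begin{lemma}\label{l:retract}
Let $\V_0$ be a fragment of $\V$. Suppose there is a functor
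$\rho\colon\V_0\to\V$ that commutes with the underlying-set functors and
satisfies $\rho\circ\red={\rm Id}_{\V}$. Then $\red$ is an isomorphism from $\V$
onto a fragment of $\V$. In particular, $\V$ is countably presented.
\end{lemma}
\begin{proof}
Let $f$ be a symbol of $\V_0$. The interpretation of $f$ in $\rho(A)$ is natural
in $A\in\V_0$. By Yoneda's Lemma it is given by a term $f^\rho$ of $\V_0$. The
equations $f=f^\rho$ hold in $\V$, because $\rho\circ\red$ is the identity. Add
them to the axioms of $\V_0$. On the resulting fragment, $\red\circ\rho$ is the
identity too.
\end{proof}

\subsection{Sketches and monadicity.}
A \emph{countable limit sketch} $\Sk$ is a category $\A$ with countably many
objects and arrows, together with countably many cones over countable diagrams in
$\A$. Its \emph{models} are the functors $\A\to\Set$ that send these cones to
limit cones. They form a full subcategory $\Mod\Sk$ of $\Set^{\A}$. A category is
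\emph{countably sketchable} if it is equivalent to such a $\Mod\Sk$.

\begin{lemma}[{\cite[Chapters 1 and 3]{AR}}]\label{l:AR}
The following hold.
\begin{enumerate}
\item $\Mod\Sk$ is reflective in $\Set^{\A}$, and is closed under limits and
$\aleph_1$-filtered colimits. The evaluation functors at the objects $a$ of $\A$
are represented by $\aleph_1$-presentable objects $Y_a$, which form a strong
generator.
\item The $\aleph_1$-presentable objects of a variety are the algebras given by
countably many generators and relations.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{Dus,Lin}, \cite[Section 4.4]{Bor}}]\label{l:monadic}
A category is monadic over $\Set$ if, and only if, it is cocomplete, Barr-exact,
and has a regular projective regular generator. For any such generator $P$, the
functor $\hom(P,-)$ is monadic. If $P$ is $\aleph_1$-presentable, this functor
identifies the category with a variety.\qed
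\end{lemma}

\begin{lemma}\label{l:nat}
If $P$ is $\aleph_1$-presentable in $\Mod\Sk$, there is a functor
$X\colon\A\to\Set$ with countable values such that $\hom(P,-)\cong\Nat(X,-)$ on
$\Mod\Sk$.
\end{lemma}
\begin{proof}
Write $L$ for the reflector. Then $P$ is the $\aleph_1$-filtered colimit of the
$\aleph_1$-presentable objects $LX$, where $X$ ranges over the countable
subfunctors of $P$. So some colimit arrow $\pi_0\colon LX_0\to P$ has a section
$\sigma_0$.

Given a section $\sigma_n$ of $\pi_n\colon LX_n\to P$, the arrows $\sigma_n\pi_n$
and ${\rm id}$ have the same composite with $\pi_n$. They therefore become equal
in $LX_{n+1}$ for some $X_{n+1}\supseteq X_n$. Let $\sigma_{n+1}$ be $\sigma_n$
followed by $LX_n\to LX_{n+1}$. The connecting arrows of this chain are
$\sigma_{n+1}\pi_n$, so its colimit is $P$. Hence $P\cong L(\bigcup_nX_n)$.
\end{proof}

\section{J\'onsson-Tarski algebras of countable arity.}\label{s:JT}
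Consider unary operations $h$ and $t$, a binary operation $x:y$, and an operation
$\partial$ of arity $\aleph_0$. We call $xt^nh$ the \emph{$n^{\rm th}$ row} of
$x$.

\begin{definition}\label{d:J}
A \emph{$\partial$-algebra} is an algebra $(A,\partial,:,h,t)$ that satisfies the
following equations.
\begin{description}
\item[J1] $(x:y)h=x$.
\item[J2] $(x:y)t=y$.
\item[J3] $\partial(x,x,\ldots)=x$.
\item[J4] $\partial(x_0,x_1,\ldots)=x_0h:\partial(x_1t,x_2t,\ldots)$.
\item[J5] $\partial\bigl(\partial(x_{00},x_{01},\ldots),
\partial(x_{10},x_{11},\ldots),\ldots\bigr)=\partial(x_{00},x_{11},\ldots)$.
\end{description}
\end{definition}

\begin{lemma}\label{l:J}
A set $A$ with unary operations $h,t$ expands to a $\partial$-algebra if, and
only if, \eqref{e:rows} is bijective. The expansion is unique. A map between
$\partial$-algebras that preserves $h$ and $t$ is a homomorphism.
\end{lemma}
\begin{proof}
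Axioms \textbf{J1}, \textbf{J2} and \textbf{J4} give, by induction on $n$, the
following description of rows.
\begin{quote}
$(*)$\quad The rows of $x:y$ are $x$ followed by the rows of $y$. The
$n^{\rm th}$ row of $\partial(\vec x)$ is the $n^{\rm th}$ row of $x_n$.
\end{quote}
If \eqref{e:rows} is bijective, then $(*)$ defines the two operations, and
\textbf{J1}--\textbf{J5} follow by comparing rows. This also proves the last two
assertions.

Conversely, let $A$ be a $\partial$-algebra. Given $y_0,y_1,\ldots$, let
$x_n:=y_n:(y_n:(\cdots:y_n))$, with $n+1$ colons. By $(*)$, the $n^{\rm th}$ row
of $\partial(\vec x)$ is $y_n$. So \eqref{e:rows} is surjective.

Now suppose $x$ and $y$ have the same rows. Put
$y^{(n)}:=\partial(y,\ldots,y,x,y,\ldots)$, with $x$ in place $n$. Applying
\textbf{J4} $n+1$ times gives
\[
y^{(n)}=yh:\bigl(yth:\bigl(\cdots:\bigl(xt^nh:
\partial(yt^{n+1},yt^{n+1},\ldots)\bigr)\bigr)\bigr).
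\]
Since $xt^nh=yt^nh$, the same expansion applies to $\partial(y,y,\ldots)$. Thus
$y^{(n)}=y$ by \textbf{J3}, and
\begin{align*}
y&=\partial(y^{(0)},y^{(1)},\ldots)\tag{\textbf{J3}}\\
&=\partial(x,x,\ldots)\tag{\textbf{J5}}\\
&=x.\tag{\textbf{J3}}
\end{align*}
\end{proof}

\begin{definition}
Let $M$ be a monoid with distinguished elements $h,t$. We write $\J(M)$ for the
category of right $M$-sets for which \eqref{e:rows} is bijective. For $o\in M$,
we write $\J(M,o)$ for the full subcategory of those objects $A$ such that $Ao$
is a singleton.
\end{definition}

\begin{remark}\label{r:JM}
Let $M=\langle\Gamma\mid R\rangle$, with $h,t\in\Gamma$. By Lemma \ref{l:J},
$\J(M)$ is the variety defined by \textbf{J1}--\textbf{J5} and the equations
$xu=xv$ for $(u,v)\in R$. To obtain $\J(M,o)$, add a constant $c$ and the
equation $xo=c$.

If $M$ is countable, both categories are countably sketchable. For $\J(M)$, use
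the one-object category given by $M$, with the cone $(t^nh)_{n\in\N}$. For
$\J(M,o)$, add an object with the empty cone, and factor $o$ through it.
\end{remark}

\section{Every computable function is specifiable.}\label{s:spec}
Let $\Gamma$ be a set of symbols containing $s$ and $z$. Suppose each
$\gamma\in\Gamma$ names a function $\bar\gamma\colon\N\to\N$, with
$\bar s(n)=n+1$ and $\bar z(n)=0$. A word $w=\gamma_1\cdots\gamma_k$ then names
$\bar w:=\bar\gamma_1\circ\cdots\circ\bar\gamma_k$. We write $\num n$ for the
word $s^nz$.

\begin{definition}
A \emph{specification} is a finite set $\Gamma$ as above, together with a finite
set $R$ of relations $u=v$ between words, such that:
\begin{description}
\item[S1] $\bar u=\bar v$ for each relation $u=v$ in $R$;
\item[S2] $\gamma\,\num n=\num{\bar\gamma(n)}$ holds in
$\langle\Gamma\mid R\rangle$, for all $\gamma\in\Gamma$ and $n\in\N$.
\end{description}
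A function is \emph{specifiable} if it is named by a word in some specification.
\end{definition}

Condition \textbf{S2} extends from symbols to words. Two specifications can be
merged, after renaming the symbols other than $s$ and $z$. So specifiable
functions are closed under composition. We may always add true relations to a
specification, and add a symbol $\gamma$ with a relation $\gamma=w$. The
relations $zs=z$ and $zz=z$ give a specification on $\{s,z\}$.

\begin{lemma}\label{l:closure}
Let $\varphi$ be specifiable.
\begin{enumerate}
\item For each $a\in\N$, the function $n\mapsto\varphi^n(a)$ is specifiable. In
particular, so are $n\mapsto qn$, for each $q$, and $n\mapsto 2^n$.
\item Let $q$ be a prime, and suppose $\varphi$ sends positive integers to
positive integers. Consider the recursion $\psi(0)=0$, $\psi(n)=n$ if $q\nmid n$,
and $\psi(qn)=\psi(\varphi(n))$ if $n\geq1$. If it terminates on every argument,
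then $\psi$ is specifiable.
\item The $2$-adic valuation $\nu$, with $\nu(0):=0$, is specifiable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ name $\varphi$. In each case we add a symbol $\gamma$ for the new
function, and relations for which \textbf{S1} is clear.

For item 1, add $\gamma z=\num a$ and $\gamma s=w\gamma$. Then
$\gamma\,\num n=w^n\num a$, which gives \textbf{S2}. Iterating $\bar s^q$ from
$0$ gives $n\mapsto qn$; let $\mu_q$ name this function. Iterating $\bar\mu_2$
from $1$ gives $n\mapsto2^n$.

For item 2, add
\[
\gamma z=z,\qquad \gamma s^i\mu_q=s^i\mu_q\quad(0<i<q),\qquad
\gamma\mu_qs=\gamma ws.
\]
If $n=qm+i$ with $0<i<q$, then $\num n=s^i\mu_q\num m$, so
$\gamma\,\num n=\num n$. If $n=q(m+1)$, then
$\gamma\,\num n=\gamma\mu_qs\,\num m=\gamma\,\num{\varphi(m+1)}$. Condition
\textbf{S2} follows by induction on the length of the recursion.

For item 3, add $\gamma z=z$, $\gamma s\mu_2=z$ and $\gamma\mu_2s=s\gamma s$, and
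argue by induction on $n$.
\end{proof}

\begin{proposition}\label{p:spec}
Every total computable function $\alpha\colon\N\to\N$ is specifiable.
\end{proposition}
\begin{proof}
Regard a positive integer as the state of a machine with one register for each
prime $q$, whose content is the exponent of $q$. Build \emph{programs} from the
instructions ``add $1$ to register $q$'' by concatenation and by the loop
\begin{quote}
while register $q$ is non-zero, subtract $1$ from it and run $\Pi$.
\end{quote}
Call a program \emph{total} if each loop in it terminates from every state. By
Lemma \ref{l:closure}.(1--2) and induction on programs, the effect of a total
program is the restriction of a specifiable function to the positive integers.

A loop whose body does not mention its own register always terminates. Such loops
suffice to clear a register, to copy one register into another by way of a third,
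and to repeat a program as many times as the content of a register. By the
theorem of Meyer and Ritchie \cite{MeR}, every primitive recursive function is
therefore computed by a total program. We may assume that this program preserves
its inputs and starts by clearing its scratch registers.

By Kleene's normal form theorem \cite{Kle}, there is a primitive recursive
$\theta$ such that, for each $n$, the value $\theta(n,k)$ is $0$ up to some $k$
and is $\alpha(n)+1$ from then on. Consider the loop whose body increases $k$,
computes $\theta(n,k)$, and sets the register of the loop to $1$ if the result is
$0$, and to $0$ otherwise. Since $\alpha$ is total, this loop terminates from
every state. So $\alpha$ is computed by a total program, with input and output in
register $2$. If $\varphi$ is a specifiable function giving the effect of that
program, then $\alpha(n)=\nu(\varphi(2^n))$.
\end{proof}

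\section{From countable presentations to finite ones.}\label{s:finite}
We first replace all the operations of a variety by a single map on sequences.

\begin{lemma}\label{l:flat}
Let $\V$ be defined by countably many operations and equations. There are
functions $p,i,k,j_0,j_1,\ldots\colon\N\to\N$ with the following property. The
$\V$-algebra structures on a non-empty set $B$ correspond bijectively to the maps
$F\colon B^{\N}\to B^{\N}$ such that
\begin{equation}\label{e:flat}
F(b)\circ p=b,\qquad F\bigl(F(b)\circ j_m\bigr)(i(m))=F(b)(k(m))
\end{equation}
for all $b\in B^{\N}$ and $m\in\N$. Homomorphisms correspond to the maps
$\varphi$ such that $\varphi\circ F(b)=F(\varphi\circ b)$. If the presentation is
computable, then $p,i,k$ and $(m,n)\mapsto j_m(n)$ can be taken computable.
\end{lemma}
\begin{proof}
Replace each symbol of finite arity $r$ by one of arity $\aleph_0$. Fill the new
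argument places with $x_0$ wherever the symbol occurs, and add the axiom
\[
f(x_0,\ldots,x_{r-1},x_{r+1},x_{r+2},\ldots)=f(x_0,\ldots,x_{r-1},x_r,x_r,\ldots).
\]
This does not change the non-empty algebras. Add also the axiom $x_0=x_0$.

Choose a list of terms $\tau_0,\tau_1,\ldots$, closed under subterms, that
contains both sides of each axiom, each variable $x_n=\tau_{p(n)}$, and each term
$f(\vec x)=\tau_{q(f)}$. For an algebra $B$, put $F(b)(l):=\tau_l(b)$. Then
$F(b)\circ p=b$, and:
\begin{enumerate}
\item if $\tau_l=f(\tau_{j(0)},\tau_{j(1)},\ldots)$, then
$F(F(b)\circ j)(q(f))=F(b)(l)$;
\item if $\tau_{l'}=\tau_l$ is an axiom, then $F(F(b)\circ p)(l')=F(b)(l)$.
\end{enumerate}
Enumerating these countably many conditions gives \eqref{e:flat}.

Conversely, given $F$ satisfying \eqref{e:flat}, define $f(b):=F(b)(q(f))$. By
item 1 and induction on terms, $F(b)(l)=\tau_l(b)$ for all $l$. By item 2 the
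axioms hold. The two constructions are mutually inverse, and the statement on
homomorphisms follows. Every step is effective when the presentation is
computable.
\end{proof}

Put $[m,n]:=2^m(2n+1)-1$, a bijection $\N^2\to\N$. Call a specification
\emph{adequate} if it has symbols $h,t,e,r$ with
\[
\bar h(n)=2n,\qquad \bar t(n)=2n+1,\qquad \bar e([m,n])=m,\qquad \bar r(m)=[m,0],
\]
and includes the true relations $eh=z$, $et=se$ and $er=1$. Note that
$\bar t^m\bar h(n)=[m,n]$. By Proposition \ref{p:spec}, any finitely many total
computable functions are named by symbols of an adequate specification.

\begin{lemma}\label{l:coord}
Let $(\Gamma,R)$ be adequate, and put $M:=\langle\Gamma\mid R\rangle$. The
functor $B\mapsto B^{\N}$, with the action $b\gamma:=b\circ\bar\gamma$, is an
equivalence $\Set\to\J(M)$.
\end{lemma}
\begin{proof}
By \textbf{S1}, $B^{\N}$ is a right $M$-set. The $m^{\rm th}$ row of $b$ is
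$n\mapsto b([m,n])$, so $B^{\N}$ lies in $\J(M)$. Moreover $B^{\N}z$ is the set
of constant sequences, which is naturally isomorphic to $B$.

For $A$ in $\J(M)$, define
\[
\chi\colon A\longrightarrow (Az)^{\N},\qquad \chi(a):=(a\,\num n)_{n\in\N}.
\]
This map is natural in $A$, and is equivariant by \textbf{S2}. It remains to show
that it is bijective. The $m^{\rm th}$ row of $ae$ is
$aet^mh=as^meh=a\,\num m$. So $\chi(a)$ determines $ae$, and hence determines
$a=aer$.

Given $b_0,b_1,\ldots\in Az$, choose $a$ with rows $b_0,b_1,\ldots$. By
\textbf{S2},
\[
(ar)\,\num m=a\,\num{[m,0]}=at^mhz=b_mz=b_m .
\]
Thus $\chi(ar)=(b_m)_m$.
\end{proof}

\begin{theorem}\label{t:finite}
Every countably presented variety $\V$ is equivalent to $\J(M)$ or to $\J(M,o)$,
for a finitely generated monoid $M$. This category is a variety defined by
finitely many equations between terms of finite depth, whose only infinitary
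operation is $\partial$. If $\V$ has a computable presentation, then $M$ can be
taken finitely presented.
\end{theorem}
\begin{proof}
With the functions of Lemma \ref{l:flat}, put
\[
\bar\alpha_1:=p,\qquad \bar\alpha_2([m,n]):=j_m(n),\qquad
\bar\alpha_3(m):=[m,i(m)],\qquad \bar\alpha_4:=k.
\]
We first axiomatise the sets $B^{\N}$ equipped with the operations
$b\alpha_l=b\circ\bar\alpha_l$.

In the computable case, take an adequate specification that contains
$\alpha_1,\ldots,\alpha_4$, and apply Lemma \ref{l:coord}.

In the general case, take any adequate specification. Add the four symbols
$\alpha_l$, with the equations
\begin{equation}\label{e:oracle}
\partial(x_0z,x_1z,\ldots)\,r\alpha_l=
\partial(x_{\bar\alpha_l(0)}z,x_{\bar\alpha_l(1)}z,\ldots)\,r .
\end{equation}
In $B^{\N}$, the element $\partial(x_0z,x_1z,\ldots)r$ is the sequence
$(x_n(0))_n$, and every element has this form. So \eqref{e:oracle} says precisely
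that $b\alpha_l=b\circ\bar\alpha_l$. The same is expressed by the monoid
relations $\alpha_l\num n=\num{\bar\alpha_l(n)}$, for $n\in\N$. In both cases,
then, the category of models is equivalent to $\Set$ by way of $B\mapsto B^{\N}$.

Now add two generators $f,g$, and the relations
\[
gh=hf,\qquad gt=tg,\qquad f\alpha_1=1,\qquad f\alpha_2g\alpha_3=f\alpha_4 .
\]
Call the resulting monoid $M$. In a model $B^{\N}$, write $F(b):=bf$. The first
two relations give $bgt^mh=bt^mhf$. They therefore say that $g$ applies $F$ to
each row, and they determine $g$ from $F$. The third relation says that
$F(b)\circ p=b$. The $m^{\rm th}$ row of $bf\alpha_2$ is $F(b)\circ j_m$, so
\[
(bf\alpha_2g\alpha_3)(m)=F\bigl(F(b)\circ j_m\bigr)(i(m)).
\]
Hence the last two relations are equivalent to \eqref{e:flat}. A morphism that
preserves $f$ also preserves $g$. By Lemma \ref{l:flat}, $\J(M)$ is equivalent to
the category consisting of the non-empty $\V$-algebras and the empty set.

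If $\V$ has no constants, this category is $\V$. Otherwise choose $l$ such that
the term $\tau_l$ in the proof of Lemma \ref{l:flat} represents a constant, and
put $o:=f\,\num l$. Then $o$ takes a single value on each non-empty model, so
$\V$ is equivalent to $\J(M,o)$. The assertion on equations follows from Remark
\ref{r:JM} and \eqref{e:oracle}.
\end{proof}

For some varieties one can keep the underlying sets.

\begin{proposition}\label{p:carrier}
Let $\V$ be countably presented, and assume one of the following.
\begin{enumerate}
\item $\V$ has terms that make each of its algebras a $\delta$-algebra in the
sense of \cite{MR}.
\item $\V$ has a constant term $0$ and terms $\sigma,S$ such that
$S(0,\vec x)=x_0$ and $S(\sigma(y),x_0,x_1,\ldots)=S(y,x_1,x_2,\ldots)$.
\end{enumerate}
Then $\V$ is term equivalent to a finitely based variety.
\end{proposition}
\begin{proof}
List the basic operations as $f_0(\vec x),f_1(\vec x),\ldots$. In case 1, recall
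from \cite{MR} that each $\delta$-algebra is an algebra of continuous
$[0,1]$-valued functions, in which $\delta(\vec x)=\sum_n2^{-n-1}x_n$. Put
\[
F(\vec y,\vec x):=\delta(y_0\wedge f_0(\vec x),\,y_1\wedge f_1(\vec x),\ldots).
\]
We recover $f_n$ by setting $y_n=1$, setting the other $y_m$ to $0$, and doubling
$n+1$ times. In case 2, put
$F(y,\vec x):=S(y,f_0(\vec x),f_1(\vec x),\ldots)$, so that
$f_n(\vec x)=F(\sigma^n(0),\vec x)$.

In either case $F$ and the given terms form a finite signature for $\V$, in which
$\V$ has countably many axioms $u_n=v_n$. Modulo the finitely many equations in
the hypothesis, these axioms are equivalent to the single equation
\[
\delta(|u_0-v_0|,|u_1-v_1|,\ldots)=0,\quad\text{respectively}\quad
S(y,u_0,u_1,\ldots)=S(y,v_0,v_1,\ldots),
\]
where $y$ is a new variable.
\end{proof}

\section{Sources of countable presentations.}\label{s:countable}
\subsection{Sketches.}
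We show that the two hypotheses of the main theorem yield a countable
presentation. The first step is to bound the arities.

\begin{lemma}\label{l:generator}
If $\Mod\Sk$ is monadic over $\Set$, it has an $\aleph_1$-presentable regular
projective regular generator.
\end{lemma}
\begin{proof}
Let $P$ be a regular projective regular generator. The category is regular, so
its extremal epimorphisms are regular. By Lemma \ref{l:AR}.(1) there is a regular
epimorphism $q\colon Q\to P$, where $Q=\coprod_{j\in I}Y_{a_j}$. Choose a section
$\sigma$ of $q$, and put $\epsilon:=\sigma q$. For countable $K\subseteq I$, let
$i_K\colon Q_K\to Q$ be the canonical arrow from the coproduct indexed by $K$.

Call $K$ \emph{closed} if $\{a_j\mid j\in K\}=\{a_j\mid j\in I\}$, and
$\epsilon i_K=i_K\epsilon_K$ for some $\epsilon_K\colon Q_K\to Q_K$. The
restriction of $\epsilon$ to a single summand factors through some $i_K$, since
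the summand is $\aleph_1$-presentable. It follows that every countable subset of
$I$ lies in a closed one.

Let $K$ be closed. By the first condition $i_K$ has a retraction $r_K$, so
$\epsilon_K$ is idempotent. Split it as $\epsilon_K=uv$ with $vu={\rm id}_{P_K}$.
The object $P_K$ is $\aleph_1$-presentable. It is also a retract of $P$, because
\[
(vr_K\sigma)(qi_Ku)=v\epsilon_Ku={\rm id}.
\]
Hence $P_K$ is regular projective. Note that $qi_K=q\epsilon i_K=qi_Kuv$ factors
through $P_K$.

Each $Y_a$ is a regular quotient of a copower of $P$, and hence of a copower of
$Q$. The images in $Y_a$ of the countable copowers of the $Q_K$, for $K$ closed,
form an $\aleph_1$-directed family of subobjects with colimit $Y_a$. As $Y_a$ is
$\aleph_1$-presentable, one of these images is all of $Y_a$. There are countably
many $a$, so one closed $K$ serves for all of them. Each $Y_a$, and therefore
each object, is then a regular quotient of a copower of $P_K$.
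\end{proof}

\begin{proposition}\label{p:sketch}
If a variety $\V$ is countably sketchable, then $\red$ is an isomorphism from
$\V$ onto one of its fragments.
\end{proposition}
\begin{proof}
For a countable system of equations $\Phi$ in a countable set of variables, write
$\Phi(A)$ for its set of solutions in the algebra $A$. This defines a
representable functor $\V\to\Set$. By Yoneda's Lemma, each natural transformation
$\Phi\to\Psi$ is given by a tuple of terms.

We use two observations. First, the statements that a tuple of terms maps $\Phi$
into $\Psi$, and that two tuples agree on $\Phi$, are countable sets of
quasi-equations. Hence so is the statement that two tuples define mutually
inverse maps. Second, the limit of a countable diagram of systems and tuples is
again a system. It is given by the same formula in any fragment in which the
diagram is defined.

Let $E\colon\V\to\Mod\Sk$ be an equivalence. By Lemma \ref{l:AR}, we may assume
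that $E(A)(a)=\Phi_a(A)$ for systems $\Phi_a$. The arrows of $\A$ act by tuples
of terms. For each cone of $\Sk$, the comparison map to the limit has an inverse
given by terms. Apply Lemma \ref{l:nat} to the image under $E$ of the free
algebra on one generator. We obtain a countable functor $X$ and a natural
bijection
\[
\iota_A\colon A\longrightarrow\Nat(X,E(A)).
\]
Its codomain is a countable limit of the sets $\Phi_a(A)$, so $\iota$ and its
inverse are given by terms too.

All this involves countably many terms and quasi-equations. By Lemma
\ref{l:compact}, there is a fragment $\V_0$ on which the same formulas define a
functor $E_0\colon\V_0\to\Mod\Sk$ and natural bijections
$\iota^0_A\colon A\to\Nat(X,E_0(A))$. Moreover $E_0\circ\red=E$ and
$\iota^0_{\red A}=\iota_A$.

Let $A\in\V_0$. We \emph{claim} that there is exactly one $\V$-algebra $\rho(A)$
on the set $A$ that admits an isomorphism $\theta\colon E(\rho(A))\to E_0(A)$
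with
\[
\Nat(X,\theta)\circ\iota_{\rho(A)}=\iota^0_A .
\]
For existence, choose $A'\in\V$ with $E(A')\cong E_0(A)$, and transport its
structure along the resulting bijection $A'\to A$. For uniqueness, note that $E$
is full and faithful. So any two such algebras are isomorphic, and by naturality
of $\iota$ the isomorphism is the identity map of $A$. This settles the
\emph{claim}.

The same reasoning shows that each homomorphism $A\to B$ in $\V_0$ is a
homomorphism $\rho(A)\to\rho(B)$. Uniqueness gives
$\rho\circ\red={\rm Id}_{\V}$, so Lemma \ref{l:retract} applies.
\end{proof}

\subsection{Metrics.}
For the varieties that arise in duality theory there is a more direct test.

\begin{proposition}\label{p:metric}
Suppose that each algebra of a variety $\V$ carries a complete metric $d\leq1$,
and that the following hold.
\begin{enumerate}
\item For each rational $r>0$ there is a countable system of equations
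$\Delta_r(x,y)$ that defines the relation $d(x,y)\leq r$ in every algebra.
\item For each term $\tau$ and each rational $\varepsilon>0$ there are $N\in\N$
and a rational $\eta>0$ such that, in every algebra, $d(x_n,y_n)\leq\eta$ for all
$n<N$ implies $d(\tau(\vec x),\tau(\vec y))\leq\varepsilon$.
\item The free algebra $T$ on $x_0,x_1,\ldots$ is separable.
\end{enumerate}
Then $\V$ is countably presented.
\end{proposition}
\begin{proof}
By item 1, homomorphisms are non-expansive. Consider the algebra generated by
$\vec x$ subject to $\Delta_{2^{-n}}(x_n,x_{n+1})$ for all $n$. Its generators
converge, and their limit is represented by a term. That term gives the limit of
every such sequence in every algebra.

Choose a countable set $D$ of terms that contains the variables, is dense in $T$,
and is closed under forming $\tau(\sigma_0,\ldots,\sigma_{N-1},x_0,x_0,\ldots)$.
By Lemma \ref{l:compact} there is a fragment $\V_0$ with the following
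properties.
\begin{itemize}
\item It contains the symbols occurring in $D$, and a constant if $\V$ has one.
\item The systems $\Delta_r$ define a metric on each of its algebras, which is
complete by means of the limit term.
\item The implications of item 2 hold in it for all $\tau\in D$.
\item It satisfies $\Delta_r(\tau,\tau')$ whenever $\tau,\tau'\in D$ and
$d(\tau,\tau')\leq r$ in $T$.
\end{itemize}
Let $A\in\V_0$. The assignment of the function $\tau^A\colon A^{\N}\to A$ to
$\tau\in D$ is non-expansive for the supremum metric. It therefore extends to all
$\tau\in T$. We show that the extension respects substitution.

Take $\tau,\sigma_0,\sigma_1,\ldots\in T$ and a rational $\varepsilon>0$. Choose
$\tau'\in D$ within $\varepsilon$ of $\tau$, and then $N,\eta$ for $\tau'$ and
$\varepsilon$. For $n<N$, choose $\sigma_n'\in D$ within $\eta$ of $\sigma_n$.
Put $u:=\tau'(\sigma'_0,\ldots,\sigma'_{N-1},x_0,x_0,\ldots)$. Then
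$d(\tau(\vec\sigma),u)\leq2\varepsilon$ in $T$, and
$\tau^A(\sigma_0^A,\sigma_1^A,\ldots)$ is within $2\varepsilon$ of $u^A$. So
$\tau(\vec\sigma)^A$ and $\tau^A(\sigma_0^A,\sigma_1^A,\ldots)$ are within
$4\varepsilon$ of each other. As $\varepsilon$ is arbitrary, they are equal.

Thus $A$ becomes a $\V$-algebra $\rho(A)$. Homomorphisms of $\V_0$ are
non-expansive, so they preserve the extended operations. If $A=\red(A')$, the
extended operations are those of $A'$. Now apply Lemma \ref{l:retract}.
\end{proof}

\subsection{Unbounded continuous functions.}
Let $\Rv$ be the variety that has an operation for each continuous map
$\R^n\to\R$, $n\leq\aleph_0$, and is defined by all equations true in $\R$. This
is the algebraic theory of the rings $\C(X,\R)$ for arbitrary spaces $X$. It goes
back to Isbell's algebras closed under countable composition \cite{Isb58}. Its
free algebras are not separable in the uniform metric, so we need a different
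argument.

\begin{lemma}\label{l:tietze}
Every quasi-equation true in $\R$ holds in $\Rv$.
\end{lemma}
\begin{proof}
Using subtraction, write the quasi-equation as follows: if $g_n(\vec x)=0$ for
all $n$, then $f(\vec x)=0$. In $\R^{\N}\times\R^{\N}$, define $H$ to be
$f(\vec x)$ on the graph of $(g_n)_n$, and $0$ on $\R^{\N}\times\{\vec0\}$. These
two closed sets meet only where $f$ vanishes. By Tietze's Theorem, $H$ extends to
a continuous function. The equations
$f(\vec x)=H(\vec x,g_0(\vec x),g_1(\vec x),\ldots)$ and $H(\vec x,\vec 0)=0$ are
true in $\R$, and they entail the quasi-equation.
\end{proof}

Let $\W$ be the category of Archimedean lattice-ordered groups with a
distinguished weak unit $1$. For a frame $L$, let $\C(L)\in\W$ be the ring of
continuous real functions on $L$. The locale $\R^{\N}$ is spatial, so $\C(L)$ is
an $\Rv$-algebra under composition, naturally in $L$.

\begin{lemma}[Localic Yosida representation \cite{MV,BH,HR}]\label{l:yosida}
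For $A\in\W$, the kernels of the $\W$-morphisms with domain $A$ form a regular
Lindel\"of frame $Y(A)$. There is a natural embedding $A\to\C(Y(A))$ under which
$\coz a$ is the least kernel containing $a$. The embedding preserves products if
$A$ is an $f$-ring with identity $1$. The functor $\C$ from regular Lindel\"of
frames to $\W$ is full and faithful.\qed
\end{lemma}

\begin{proposition}\label{p:R}
The variety $\Rv$ is countably presented, and is equivalent to the category of
regular Lindel\"of frames.
\end{proposition}
The second assertion is in substance due to Madden and Vermeer \cite{MV}; the
first is the point here.
\begin{proof}
Consider the lattice and ring operations, the rational constants, and the
continuous operations
\[
\frac1{x^2\vee1},\qquad \sum_{n\geq0}2^{-n}((x_n\wedge1)\vee-1),\qquad
\Theta(y,\vec c):=\sum_{n\geq1}((y+3-n)\vee0)\,|c_n|.
\]
By Lemmas \ref{l:tietze} and \ref{l:compact}, there is a fragment $\Rv_0$ that
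contains these operations and whose algebras have the following properties.
\begin{enumerate}
\item They are commutative Archimedean $f$-rings over $\mathbb Q$ in which $1$ is
a weak unit.
\item Each $a$ with $a^2\geq1$ is invertible, and uniformly Cauchy sequences
converge uniformly.
\item If $y\geq0$ and $nb\leq y+|c_na|+1$ for all $n\geq1$, then
$b\leq|\Theta(y,\vec c)\,a|+1$.
\item For each rational $0<\varepsilon\leq1$: if
$|b|\wedge1\leq|ca|+\frac\varepsilon2$, then
$|b|\leq|\frac2\varepsilon bca|+\varepsilon$.
\end{enumerate}
Indeed, these properties are expressed by countably many quasi-equations true in
$\R$. For item 2, the first two displayed operations supply the inverses and the
limits. For item 3, choose $n$ with $y+1\leq n<y+2$.

Let $A\in\Rv_0$, and regard it as a subring of $\C(L)$, where $L:=Y(A)$. We
\emph{claim} that each $a\in A$ whose cozero element is the top of $L$ is
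invertible in $A$. Put
\[
I:=\{b\in A\mid\text{for each rational }\varepsilon>0\text{ there is }c\in A
\text{ with }|b|\leq|ca|+\varepsilon\}.
\]
This is a convex sublattice subgroup that contains $a$. Suppose $b,y\geq0$ and
$(nb-y)\vee0\in I$ for all $n$. Applying item 3 to $mb$, for each $m\geq1$, gives
$b\in I$. So $A/I$ is Archimedean. By item 4, $1$ is a weak unit of $A/I$. Thus
$I$ is a kernel containing $a$, and so $I=A$. Then $1\leq|ca|+\frac12$ for some
$c$, whence $(2ca)^2\geq1$. By item 2, the \emph{claim} follows.

Next, let $f\in\C(L)$, and let $\varepsilon>0$ be rational. The open sets
$\{|f-k\varepsilon|<\varepsilon\}$, for $k\in\mathbb Z$, cover $L$. Each of them
is a join of cozero elements of members of $A$, and $L$ is Lindel\"of. So there
are $a_n\in A$ with $0\leq a_n\leq1$, and rationals $r_n$, such that the
$\coz a_n$ cover $L$ and $|r_n-f|a_n\leq\varepsilon a_n$. Put
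$w_n:=2^{-n}/(1+|r_n|)$. By item 2, the sums
\[
a:=\sum_nw_na_n\qquad\text{and}\qquad b:=\sum_nw_nr_na_n
\]
lie in $A$. Since $\C(L)$ is Archimedean, $|b-fa|\leq\varepsilon a$. By the
\emph{claim}, $a$ is invertible in $A$, and $|ba^{-1}-f|\leq\varepsilon$. Thus
$A$ is uniformly dense in $\C(L)$, and item 2 gives $A=\C(L)$.

We obtain a functor $\rho\colon\Rv_0\to\Rv$ that equips $A$ with the operations
of $\C(Y(A))$. Suppose $A$ is the reduct of an $\Rv$-algebra, and let
$\vec a\in A^{\N}$. Evaluating operations at $\vec a$ is a $\W$-morphism
$\C(\R^{\N})\to A=\C(L)$. By Lemma \ref{l:yosida} it is induced by a map of
locales $L\to\R^{\N}$, whose coordinates must be the $a_n$. Hence
$\rho\circ\red={\rm Id}_{\Rv}$, and Lemma \ref{l:retract} gives the first
assertion. We have also shown that every $\Rv$-algebra is isomorphic to some
$\C(L)$ with $L$ regular Lindel\"of. The second assertion now follows from Lemma
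\ref{l:yosida}.
\end{proof}

\section{Main result.}\label{s:main}
We can now characterise the finitely based varieties up to equivalence of
categories.

\begin{theorem}\label{t:main}
For any category $\Ca$, the following are equivalent.
\begin{enumerate}
\item $\Ca$ is monadic over $\Set$ and countably sketchable.
\item $\Ca$ is equivalent to a countably presented variety.
\item $\Ca$ is equivalent to a finitely based variety.
\item $\Ca$ is equivalent to a variety with one operation of arity $\aleph_0$ and
finitely many operations of arity at most $2$, defined by finitely many equations
between terms of finite depth.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume item 1. By Lemmas \ref{l:generator} and \ref{l:monadic}, $\Ca$ is
equivalent to a variety. By Proposition \ref{p:sketch}, that variety is countably
presented. So item 2 holds. Theorem \ref{t:finite} shows that item 2 entails item
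4. Plainly, item 4 entails item 3, and item 3 entails item 2. Finally, varieties
are monadic over $\Set$, and the countably presented ones are countably
sketchable by Theorem \ref{t:finite} and Remark \ref{r:JM}. So item 2 entails
item 1.
\end{proof}

\begin{theorem}\label{t:effective}
For any category $\Ca$, the following are equivalent.
\begin{enumerate}
\item $\Ca$ is equivalent to a variety with a computable presentation.
\item $\Ca$ is equivalent to $\J(M)$ or to $\J(M,o)$, for a finitely presented
monoid $M$.
\item $\Ca$ is equivalent to a variety of $\partial$-algebras with one further
unary operation and at most one constant, defined by \textbf{J1}--\textbf{J5} and
one equation in one variable that does not involve $\partial$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 entails item 2 by Theorem \ref{t:finite}, and item 3 plainly entails item
1. Assume item 2, and let $\gamma_0,\ldots,\gamma_l$ be the generators of $M$
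other than $h$ and $t$. Put
\[
xG:=x\gamma_0:(x\gamma_1:(\cdots:(x\gamma_l:x))).
\]
Then $x\gamma_n=xGt^nh$ and $xGt^{l+1}=x$. Conversely, comparing rows shows that
every unary operation $G$ satisfying the last equation arises in this way. So we
may replace the $\gamma_n$ by $G$, at the cost of that equation. By Remark
\ref{r:JM}, the axioms other than \textbf{J1}--\textbf{J5} are now finitely many
finitary equations $u_n(x)=v_n(x)$. By \textbf{J1} and \textbf{J2}, they are
equivalent to the single equation $u_0:(u_1:\cdots)=v_0:(v_1:\cdots)$.
\end{proof}

We turn to consequences. By a \emph{compact structure} we mean a compact
Hausdorff space equipped with closed relations of a fixed signature. Morphisms
are the continuous maps that preserve the relations.

\begin{corollary}\label{c:compact}
Let $\mathsf X$ be a full subcategory of compact structures, closed under
products and closed substructures, in which inclusions of closed substructures
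are regular monomorphisms. Suppose $\hom(-,K)\colon\mathsf X^{\rm op}\to\Set$ is
monadic for some metrisable $K\in\mathsf X$. Then $\mathsf X^{\rm op}$ is
equivalent to a finitely based variety.
\end{corollary}
\begin{proof}
The monad sends a set $S$ to $\hom(K^S,K)$. A continuous map $K^S\to K$ depends
on countably many coordinates. So $\mathsf X^{\rm op}$ is equivalent to a
variety, whose algebras are the sets $\hom(X,K)$ with pointwise operations.

Fix a compatible metric $d\leq1$ on $K$, and give $\hom(X,K)$ the supremum
metric. It is complete, because the relations of $K$ are closed. Items 2 and 3 of
Proposition \ref{p:metric} hold because $K^{\N}$ is compact and metrisable. For
item 1, the closed substructure $D_r:=\{(x,y)\mid d(x,y)\leq r\}$ of $K^2$ is an
equaliser, and $K$ is a cogenerator. So $D_r$ is the solution set of a family of
equations between morphisms $K^2\to K$. Since $K^2\setminus D_r$ is Lindel\"of,
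countably many of these equations suffice. Now apply Proposition \ref{p:metric}
and Theorem \ref{t:main}.
\end{proof}

For $\KH$ and for compact ordered spaces, with $K=[0,1]$, this derives the
existence of a finite axiomatisation from the monadicity theorems of \cite{Dus}
and \cite{Abb19}. It applies in the same way to metric dualities of the kind
studied in \cite{AH}, whenever the dualising object is metrisable.

\begin{corollary}\label{c:R}
The variety $\Rv$ of all continuous real operations of countable arity is term
equivalent to a finitely based variety. Hence the category of regular Lindel\"of
locales is dually equivalent to a finitely based variety.
\end{corollary}
\begin{proof}
Let $\sigma(y):=|y|+1$, and let $S(y,\vec x)$ be the value at $|y|$ of the
piecewise linear function that interpolates $n\mapsto x_n$. These satisfy item 2
of Proposition \ref{p:carrier}. Apply that proposition and Proposition \ref{p:R}.
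\end{proof}

\begin{corollary}\label{c:examples}
The following categories satisfy the conditions of Theorem \ref{t:effective}:
$\KH^{\rm op}$; the variety generated by any finite algebra of finite signature;
the variety of representable relation algebras.
\end{corollary}
\begin{proof}
The first has the computable presentation of \cite{MR}. The others are finitary
varieties with recursively enumerable equational theories.
\end{proof}

We close by showing that the hypotheses cannot be dropped.

\begin{remark}
Monadicity alone does not suffice in Theorem \ref{t:main}. A fragment of the
variety of real vector spaces involves only a countable subfield $k$ of $\R$, and
there are $k$-linear maps that are not $\R$-linear. So, by Proposition
\ref{p:sketch} and Theorem \ref{t:main}, real vector spaces are not equivalent to
any finitely based variety.

The classes of categories in Theorems \ref{t:main} and \ref{t:effective} also
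differ. The categories of modules over the subrings of $\mathbb Q$ are countably
presented varieties, and they are pairwise inequivalent because a commutative
ring is the centre of its module category. There are continuum many of them, but
only countably many finitely presented monoids.
\end{remark}

\begin{remark}\label{r:carrier}
Equivalence of categories cannot be replaced by term equivalence in these
theorems. Let $\V$ be a finitary variety of finite signature that is term
equivalent to a finitely based variety $\V'$. Each operation of $\V'$ is a finite
term of $\V$. So, by induction, each term of $\V'$ translates to a finite term of
$\V$. Translate the axioms of $\V'$, together with the definitions of the
operations of $\V$ by terms of $\V'$. The result is a finite basis for $\V$ in
the ordinary sense. Lyndon's variety \cite{Lyn} has no such basis, although it is
covered by Corollary \ref{c:examples}.
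\end{remark}

\end{document}
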